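\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\E}{\mathbb{E}}

\title{A short proof of Tomescu-type bounds for $\ell$-connected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Write $P_G(k)$ for the number of proper $k$-colorings of an $n$-vertex graph $G$ with chromatic number $k\ge4$. Engbers, Erey, Fox, and He proved that if $G$ is $2$-connected, then
\[
P_G(k)\le (k-1)!\big((k-1)^{n-k+1}+(-1)^{n-k}\big),
\]
the only extremal graph being a $k$-clique with one ear. For $\ell$-connected graphs with $\ell\ge3$, they determined the maximum up to an error of $O((k-2)^n)$. We derive both theorems from one entropy inequality, which involves the expected number of vertices with a monochromatic neighborhood. The proofs are self-contained and need no computer. The theorem of Fox, He, and Manners on connected graphs is obtained along the way.
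\end{abstract}

\section{Introduction}

All graphs in this note are finite and simple, and all colorings are proper. For a graph $G$, we write $|G|$ for the number of vertices, $P_G(k)$ for the number of colorings with colors $1,\dots,k$, and $\chi(G)$ for the chromatic number. When $\chi(G)=k$, the graph is called {\it $k$-chromatic}. The open and closed neighborhoods of a vertex $v$ are $N(v)$ and $N[v]$. The {\it $2$-core} of $G$ is what remains after repeatedly deleting vertices of degree at most one.

The largest value of $P_G(k)$ has been studied in many families, among them graphs of given order and size \cite{LPS} and $2$-connected graphs \cite{To94}. For connected $k$-chromatic graphs, Tomescu \cite{To71} proposed an answer in 1971. Knox and Mohar \cite{KM1,KM2} confirmed it for $k=4,5$, and Fox, He, and Manners did so in general.

\begin{theorem}[\cite{FHM}]\label{thm:conn}
For $k\ge4$, every connected $k$-chromatic graph $G$ of order $n$ satisfies
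\[
P_G(k)\le k!(k-1)^{n-k}.
\]
The graphs attaining the bound are exactly those whose $2$-core is $K_k$.
\end{theorem}

Sun, Wang, and Zeng \cite{SWZ} have recently completed the extension of this theorem to more than $k$ colors, taking Theorem~\ref{thm:conn} as an input. Our subject is a different extension, due to Engbers, Erey, Fox, and He, in which the connectivity is raised. For $n>k$, form $G_{n,k}$ by joining two distinct vertices of $K_k$ by a path with $n-k$ new internal vertices, and put $G_{k,k}=K_k$.

\begin{theorem}[\cite{EEFH}]\label{thm:two}
For $k\ge4$, every $2$-connected $k$-chromatic graph $G$ of order $n$ satisfies
\[
P_G(k)\le (k-1)!\big((k-1)^{n-k+1}+(-1)^{n-k}\big).
\]
The bound is attained by $G_{n,k}$ and by no other graph.
\end{theorem}

\begin{theorem}[\cite{EEFH}]\label{thm:ell}
Fix $k\ge4$ and $\ell\ge3$, and let $n$ be large. Every $\ell$-connected $k$-chromatic graph $G$ of order $n$ satisfies
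\[
P_G(k)\le k!(k-1)^{n-\ell-k+1}+O((k-2)^n),
\]
and some such graph has $P_G(k)\ge k!(k-1)^{n-\ell-k+1}$.
\end{theorem}

The proof of Theorem~\ref{thm:two} in \cite{EEFH} is an induction within the class of $2$-connected graphs. Staying in that class takes two long case analyses, which draw on the structure of $2$-cuts in critical graphs and on three earlier extremal bounds. The proof then imports estimates from \cite{FHM} that rest on linear programs and on Gallai's edge bound, and it settles six remaining pairs $(n,k)$ by computer. The proof of Theorem~\ref{thm:ell} is separate, and starts from the Erd\H os--P\'osa theorem.

We prove all three theorems without these tools. From \cite{FHM} we take the method of exposing a random coloring in a random order, and the idea of identifying vertices in a smallest counterexample. In the entropy arguments of \cite{EEFH,FHM,SWZ}, vertices are identified two at a time. Our main change is to identify a whole neighborhood. This shows that monochromatic neighborhoods are rare, and then it is enough to know that most vertices see two colors. The resulting estimate is strong enough that the induction needs only the bound for connected graphs, so $2$-connectivity never has to be preserved. For Theorem~\ref{thm:ell} we use the same inequality in the other direction, to show that monochromatic neighborhoods are common.

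Section~\ref{sec:background} sets up the counting tools and proves the entropy inequality. Theorems~\ref{thm:conn} and~\ref{thm:two} are proved in Section~\ref{sec:two}. Section~\ref{sec:degree} proves Theorem~\ref{thm:ell} by way of a minimum degree condition, and Section~\ref{sec:closing} discusses what the method leaves untouched.

\section{Background}\label{sec:background}

In this section $k\ge3$. Logarithms are natural, and we always write $q=k-1$. For $\chi(G)\ge k$, let
\[
p(G)=P_G(k)/k!.
\]
This is an integer, since it counts the partitions of $V(G)$ into $k$ independent sets. For a graph of order $k+m$, the bound in Theorem~\ref{thm:two} reads $p(G)\le a_m$, where
\[
a_m=\frac{q^{m+1}+(-1)^m}{k}=q^m-q^{m-1}+\dots+(-1)^m.
\]
Splitting the sum gives
\begin{equation}\label{eq:split}
a_{r+s}=q^sa_r-(-1)^ra_{s-1}\qquad(r\ge0,\ s\ge1).
\end{equation}
Put $\theta=a_2/q^2<1$. The ratios $a_m/q^m$ are partial sums of an alternating series, so
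\begin{equation}\label{eq:ratio}
1-\frac1q\le\frac{a_m}{q^m}\le\theta\quad(m\ge1),
\qquad\qquad
\frac{a_m}{q^m}\ge\frac{a_3}{q^3}\quad(m\ge3).
\end{equation}

We use three standard ways of counting; compare \cite[Section 2]{KM1}.

\medskip\noindent{\bf Greedy extension.}
If $G$ is connected and some of its vertices are colored, the rest can be taken in an order in which each has a colored neighbor, and hence at most $q$ available colors. In particular, for a subgraph $H$ with $\chi(H)\ge k$,
\begin{equation}\label{eq:greedy}
p(G)\le q^{|G|-|H|}\,p(H).
\end{equation}

\noindent{\bf Identification.}
Suppose certain sets of vertices are required to be monochromatic. If any colorings meet this requirement, they correspond to the colorings of the graph obtained by identifying the vertices within each set. That graph has chromatic number at least $\chi(G)$, and it is connected if $G$ is.

\medskip\noindent{\bf Ears.}
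An {\it ear} of a subgraph $H$ is a path, possibly closed, with its ends in $H$ and its $s\ge1$ internal vertices outside $H$. Given the colors of the ends, the number of ways to color the ear is
\begin{equation}\label{eq:ear}
a_s=q^s-a_{s-1}\ \text{ if the two colors differ},\qquad qa_{s-1}\ \text{ if they agree}.
\end{equation}
For the first count, color greedily from one end and subtract, by induction, the colorings in which the last internal vertex matches the other end. The second follows from the first by choosing the color of the first internal vertex. In particular, $p(G_{k+m,k})=a_m$.

\begin{lemma}\label{lem:core}
If a connected graph $G$ of order $k+m$ contains a $k$-clique $K$, and its $2$-core is not $K$, then $p(G)\le\theta q^m$.
\end{lemma}

\begin{proof}
Some cycle $C$ has a vertex outside $K$. If $C$ meets $K$, let $H=K$. Otherwise let $H$ consist of $K$ and a shortest path from $K$ to $C$. Then $p(H)=q^{|H|-k}$, and $C$ contains an ear of $H$, say with $s$ internal vertices. If $s=1$, its ends are distinct vertices of $K$. So by \eqref{eq:ratio} and \eqref{eq:ear}, each coloring of $H$ extends to the ear in at most $\theta q^s$ ways. Now apply \eqref{eq:greedy}.
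\end{proof}

Call a vertex {\it flat} in a coloring if all its neighbors have the same color. The next lemma says that a graph with many colorings must have many flat vertices on average. The first two paragraphs of its proof are the Overprediction Lemma and the radiant vertex estimate of \cite{FHM}; the former is close to Radhakrishnan's entropy method \cite{Ra}. Set
\[
\alpha=\log\frac{k}{k-1},\qquad \beta=\log\frac{k-1}{k-2},\qquad \gamma_d=\frac12-\frac1{d(d+1)}.
\]

\begin{lemma}\label{lem:entropy}
Let $G$ be a $k$-chromatic graph of order $k+m$ with minimum degree at least $d\ge2$. If $\mu$ is the expected number of flat vertices in a uniformly random $k$-coloring, then
\[
\log\frac{q^m}{p(G)}\ \ge\ \gamma_d\beta\,(m-\mu)-\frac{\alpha m}{d+1}.
\]
\end{lemma}

\begin{proof}
For a coloring $c$ and a vertex ordering $\pi$, let $X_v$ be the number of colors absent from the neighbors of $v$ that precede $v$. Given the colors of all earlier vertices, $c(v)$ has at most $X_v$ possible values. The chain rule for the entropy of a uniformly random $c$ therefore gives $\log P_G(k)\le\sum_v\E_c\log X_v$. Averaging over all orderings,
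\begin{equation}\label{eq:chain}
\log P_G(k)\le\E_c\sum_v\E_\pi\log X_v.
\end{equation}

Fix $c$. Each color class contains a vertex with neighbors of all the other colors, since otherwise the whole class could be recolored and $\chi(G)$ would be less than $k$. Select one such vertex $v$ from each class, and pick one neighbor of $v$ in each other color. The number of these neighbors preceding $v$ is uniform on $\{0,\dots,k-1\}$, so $\E_\pi\log X_v\le\frac1k\log k!$. Together, the $k$ selected vertices contribute at most $\log k!$ to \eqref{eq:chain}.

Let $v$ be one of the other $m$ vertices. Choose a set $S$ of $d$ neighbors of $v$, containing two colors if $v$ is not flat. Let $A$ be the event that $v$ precedes all of $S$, and $B$ the event that two differently colored vertices of $S$ precede $v$. Then $\Pr(A)=1/(d+1)$ and
\[
\E_\pi\log X_v\le\log q+\alpha\Pr(A)-\beta\Pr(B).
\]
If $v$ is not flat, split $S$ into two nonempty parts with no color in common, of sizes $i$ and $d-i$. The event $B$ occurs whenever both parts have a vertex before $v$. By inclusion--exclusion and convexity,
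\[
\Pr(B)\ge1-\frac1{i+1}-\frac1{d-i+1}+\frac1{d+1}\ge 1-\frac12-\frac1d+\frac1{d+1}=\gamma_d.
\]
On average over $c$, at least $m-\mu$ of these $m$ vertices are not flat. Substituting into \eqref{eq:chain} proves the lemma.
\end{proof}

\section{$2$-connected Graphs}\label{sec:two}

From now on $k\ge4$. We call a $k$-chromatic graph {\it $k$-critical} if deleting any vertex lowers its chromatic number. Every $k$-chromatic graph has a $k$-critical subgraph. A $k$-critical graph $G$ is $2$-connected, has minimum degree at least $q$, and satisfies
\begin{equation}\label{eq:isolated}
G-N[v]\text{ has no isolated vertex, for each }v\in V(G).
\end{equation}
Indeed, if $w$ were such a vertex, a $(k-1)$-coloring of $G-w$ would extend to $G$ by giving $w$ the color of $v$.

Our aim is to show that a critical graph other than $K_k$ lies strictly below the bound of Theorem~\ref{thm:two}. We begin with two lemmas about small orders. The graphs in the first have long been classified, but it is quick to count directly.

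\begin{lemma}\label{lem:small}
Let $G$ be $k$-critical of order $k+m$. If $m\in\{1,2\}$ or $(k,m)=(4,3)$, then $p(G)<a_m$.
\end{lemma}

\begin{proof}
Suppose $m\le2$. Each $G-N[v]$ has at most $m$ vertices, so by \eqref{eq:isolated} it is empty or a single edge. As $G$ is not complete, $m=2$, and the complement $\overline G$ consists of isolated vertices and disjoint cycles of length at least four. Thus $p(G)$ counts the two-edge matchings of $\overline G$, and there is no three-edge matching because $\chi(G)=k$. So $\overline G$ has just one cycle, of length four or five, and $p(G)\le5<7\le a_2$.

Now let $k=4$ and $|G|=7$. By parity, some vertex $v$ has degree at least four. It has at most two non-neighbors, and if there are two, they are adjacent by \eqref{eq:isolated}. The color class of $v$ is therefore $\{v\}$ or one of at most two pairs $\{v,w\}$. Deleting this class leaves a non-bipartite graph, and we count its partitions into three independent sets. Note that a $5$-cycle has five such partitions, and any two of its vertices share a class in at most two of them.

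The graph $G-v-w$ has five vertices, none isolated. If it contains a triangle, the other two vertices are adjacent or both have a neighbor in the triangle, giving at most $3\cdot2$ or $2\cdot2$ partitions. Otherwise it is a $5$-cycle. In all cases there are at most $6$ partitions.

The graph $G-v$ is connected, with six vertices and minimum degree at least two. If it contains a triangle, Lemma~\ref{lem:core} with three colors gives at most $\frac34\cdot2^3=6$ partitions. Otherwise it contains a $5$-cycle, on which the sixth vertex has at least two neighbors, giving at most $2\cdot2+3\cdot1=7$. Hence $p(G)\le6+6+7<20=a_3$.
\end{proof}

A vertex in a triangle is never flat. Let $b=b(G)$ be the number of vertices that lie in no triangle.

\begin{lemma}\label{lem:triangles}
Let $G$ be $k$-critical of order $k+m$. If $m<q$, then $b=0$. If $(k,m)=(4,4)$, then $b\le4$, and if $(k,m)=(4,5)$, then $b\le6$.
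\end{lemma}

\begin{proof}
If $v$ lies in no triangle, then $N(v)$ is independent, so $\chi(G-N[v])=\chi(G-N(v))\ge q$. Since $|G-N[v]|\le m$, the first assertion follows.

For $k=4$, the same observation shows that whenever $|G-N[v]|\le4$, some triangle either contains $v$ or avoids $N[v]$. If $|G|=9$, this applies to a vertex of degree at least four, which exists by parity, so $b\le6$. If $|G|=8$, it applies to every vertex. We obtain a triangle $T$, and then a second triangle by taking $v\notin T$ with a neighbor in $T$. Two triangles cover at least four vertices, so $b\le4$.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{lem:critical}
If $G$ is $k$-critical of order $k+m$ with $m\ge1$, then $p(G)<a_m$.
\end{lemma}

\begin{proof}
Take a counterexample with $m$ least. By Lemma~\ref{lem:small}, $m\ge3$, and $m\ge4$ if $k=4$. Every connected graph $F$ with $\chi(F)\ge k$ and $|F|<|G|$ has $p(F)\le q^{|F|-k}$: either $p(F)=0$, or we can apply minimality and \eqref{eq:greedy} to a $k$-critical subgraph.

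Identifying the neighbors of a vertex $v$ lowers the order by at least $q-1$. Hence $v$ is flat with probability at most $q^{m-q+1}/p(G)$. Since $p(G)\ge a_m$, it follows from \eqref{eq:ratio} that
\begin{equation}\label{eq:rare}
\mu\le b\,\frac{q^{4-q}}{a_3}.
\end{equation}
On the other hand, Lemma~\ref{lem:entropy} with $d=q$ gives
\begin{equation}\label{eq:main}
L:=\gamma_q\beta\,(m-\mu)-\frac{\alpha m}{k}\ \le\ \log\frac{q^m}{a_m}\ \le\ \log\frac{q^3}{a_3}.
\end{equation}
It remains to check that \eqref{eq:rare} and \eqref{eq:main} are incompatible.

\medskip\noindent{\bf Case 1:} $k=4$.
Here $\gamma_3\beta=\frac5{12}\log\frac32=0.16894\ldots$ and $\alpha/4=0.07192\ldots$, while $\mu\le3b/20$. Thus
\[
L\ge0.097\,m-0.0254\,b.
\]
If $m=4$, then $b\le4$ by Lemma~\ref{lem:triangles}, so $L>0.286$. But $\log(q^4/a_4)=\log\frac{81}{61}<0.284$. If $m=5$, then $b\le6$, and if $m\ge6$, we use the trivial bound $b\le m+4$. Either way $L>0.32$. But $\log(q^3/a_3)=\log\frac{27}{20}<0.31$.

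\medskip\noindent{\bf Case 2:} $k\ge5$.
Now $a_3=(q-1)(q^2+1)\ge10k\ge50$. As $\alpha\ge1/k$,
\[
\log\frac{q^3}{a_3}=\alpha+\log\Big(1+\frac1{ka_3}\Big)\le1.02\,\alpha.
\]
The sequence $(1+1/j)^{j+1}$ is decreasing, so $q\beta\ge k\alpha$, and therefore
\[
\gamma_q\beta\ge\Big(\frac12+\frac1{2q}-\frac1{q^2}\Big)\alpha\ge\Big(\frac12+\frac1{4k}\Big)\alpha.
\]
If $m=3$, then $\mu=0$ by Lemma~\ref{lem:triangles}, and $L\ge3\big(\frac12-\frac3{4k}\big)\alpha\ge1.05\,\alpha$. If $m\ge4$, then $\mu\le(m+k)/a_3\le(m+5)/50$, and
\[
L\ge\Big(\frac{m-\mu}2-\frac m5\Big)\alpha\ge(0.29\,m-0.05)\,\alpha\ge1.11\,\alpha.
\]
Both possibilities contradict \eqref{eq:main}.
\end{proof}

Theorem~\ref{thm:conn} follows at once, with a gap below the maximum that we will use in Section~\ref{sec:degree}.

\begin{corollary}\label{cor:gap}
Let $G$ be connected, of order $k+m$, with $\chi(G)\ge k$. If its $2$-core is $K_k$, then $p(G)=q^m$. Otherwise $p(G)\le\theta q^m$.
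\end{corollary}

\begin{proof}
Attaching a leaf multiplies $p$ by $q$, which gives the first statement. For the second, we may assume $\chi(G)=k$ and take a $k$-critical subgraph. If it is a clique, use Lemma~\ref{lem:core}. If not, use Lemma~\ref{lem:critical} with \eqref{eq:ratio} and \eqref{eq:greedy}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Put $m=n-k$. We know that $p(G_{n,k})=a_m$, so we assume $G\not\cong G_{n,k}$ and show that $p(G)<a_m$. It suffices to find a $k$-chromatic subgraph $F$ with
\begin{equation}\label{eq:deficit}
p(F)<a_{|F|-k}.
\end{equation}
This is clear if $F$ is spanning. If $F$ misses $s\ge1$ vertices, then \eqref{eq:greedy}, integrality, and \eqref{eq:split} give
\[
p(G)\le q^s(a_{m-s}-1)<q^sa_{m-s}-a_{s-1}\le a_m.
\]

By Lemma~\ref{lem:critical}, we may therefore assume that $G$ contains a $k$-clique $K$. Since $G\ne K$ and $G$ is $2$-connected, $K$ has an ear with distinct ends. Together they form a subgraph $H\cong G_{k+r,k}$ with $r\ge1$, and $p(H)=a_r$.

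Suppose $H$ is spanning. Then $G$ has an edge $uv$ that is not in $H$, say with $u\notin K$. Color $K$. If $v\in K$, give $u$ the color of $v$; otherwise give both $u$ and $v$ a color absent from the ends of the ear. The uncolored vertices have degree two in $H$, so this extends to a coloring of $H$. It is not a coloring of $G$, and hence $p(G)<p(H)=a_m$.

Otherwise $H$ has an ear with distinct ends $u,v$ and $s\ge1$ internal vertices. Let $F$ be the union of $H$ and this ear, and let $D$ be the number of partitions counted by $p(H)$ that separate $u$ from $v$. By identifying $u$ with $v$ and applying Theorem~\ref{thm:conn},
\[
D\ge a_r-q^{r-1}\ge(q-2)q^{r-1}\ge3^{r-1}>(-1)^r.
\]
Now \eqref{eq:ear} and \eqref{eq:split} give
\[
p(F)\le D(q^s-a_{s-1})+(a_r-D)q^s=q^sa_r-Da_{s-1}<a_{r+s},
\]
which is \eqref{eq:deficit}.
\end{proof}

\section{Connected graphs with given minimum degree}\label{sec:degree}

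As in \cite{EEFH}, the upper bound of Theorem~\ref{thm:ell} needs only connectedness and a degree condition. The plan of finding a set $Y$ with many common neighbors, contracting it, and examining the $2$-core also comes from that paper. The shortcut is that Lemma~\ref{lem:entropy} finds $Y$ directly. Implied constants in this section depend only on $k$ and $\ell$.

\begin{theorem}\label{thm:degree}
Fix $k\ge4$ and $\ell\ge3$. Every connected $k$-chromatic graph $G$ of order $n$ with minimum degree at least $\ell$ satisfies
\[
P_G(k)\le k!(k-1)^{n-\ell-k+1}+O((k-2)^n).
\]
\end{theorem}

\begin{proof}
Put $m=n-k$. We may assume that $n$ is large and that
\begin{equation}\label{eq:many}
p(G)\ge q^{m-\ell+1}.
\end{equation}
Among all sets of $\ell$ vertices, let $Y$ have the most common neighbors, and let $z$ be their number.

\medskip\noindent{\bf Claim 1:} $z=\Omega(n)$.

\smallskip
Apply Lemma~\ref{lem:entropy} with $d=3$. By \eqref{eq:many} and $\alpha<\beta$,
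\[
(\ell-1)\log q\ge\tfrac5{12}\beta(m-\mu)-\tfrac14\beta m,
\]
so $\mu\ge\frac25n-O(1)$. Choose a coloring and seven vertices $v_1,\dots,v_7$ uniformly and independently. By convexity, all seven vertices are flat with probability at least $(\mu/n)^7\ge(2/5)^7-o(1)$.

For each vertex $v$, fix a set $S_v$ of $\ell$ neighbors. Call the sequence $v_1,\dots,v_7$ {\it fresh} if no $S_{v_i}$ is contained in the union of the earlier sets. Given a fresh sequence, identify the vertices of each $S_{v_i}$ in turn. The first step lowers the order by $\ell-1$. Each later step lowers it by at least one, because the set contains a vertex not yet touched. By Theorem~\ref{thm:conn} and \eqref{eq:many}, the vertices of a given fresh sequence are all flat with probability at most $q^{-6}\le3^{-6}$.

Since $(2/5)^7>3^{-6}$, the random sequence fails to be fresh with probability $\Omega(1)$. But for each $i\ge2$ the earlier sets cover at most $6\ell$ vertices, and any one $\ell$-set equals $S_v$ for at most $z$ vertices $v$. The probability of failure is therefore at most $6\binom{6\ell}{\ell}z/n$, and the claim follows.

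\medskip\noindent{\bf Claim 2:} $z=n-O(1)$.

\smallskip
Color $Y$, then its common neighbors, and then the other vertices greedily. This shows that the number of colorings in which $Y$ is not monochromatic is at most
\begin{equation}\label{eq:error}
k^\ell(k-2)^zq^{n-\ell-z},
\end{equation}
which is $o(q^n)$ by Claim 1. By \eqref{eq:many}, $Y$ is independent, and the graph $F$ obtained by identifying $Y$ to one vertex $y$ satisfies $p(F)\ge(1-o(1))q^{|F|-k}$. Corollary~\ref{cor:gap} now shows that $F$ is a $k$-clique with trees attached. In particular, it has $n+O(1)$ edges.

Give each vertex $v\ne y$ of $F$ a weight equal to its degree, with an edge to $y$ counted twice. The total weight is $2|E(F)|=2n+O(1)$. A common neighbor of $Y$ has weight at least $2$. Every other vertex has weight at least $3$, since its degree in $G$ is at least $\ell$: it has either three neighbors outside $Y$, or one inside and one outside. Thus $2z+3(n-\ell-z)\le2n+O(1)$, which proves the claim.

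\medskip
By Claim 2, the quantity \eqref{eq:error} is $O((k-2)^n)$. The remaining colorings correspond to those of $F$, and $P_F(k)=k!\,q^{n-\ell-k+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ell}]
An $\ell$-connected graph has minimum degree at least $\ell$, so Theorem~\ref{thm:degree} gives the upper bound. For the lower bound we use the example from \cite{EEFH}. Take $K_{k-1}$ together with $n-\ell-k+1$ isolated vertices, and join all of these to an independent set $Y$ of $\ell$ new vertices. The result is $k$-chromatic. For $n\ge2\ell$ it is $\ell$-connected, because it has $K_{\ell,n-\ell}$ as a spanning subgraph. Each of the $k!$ colorings of the clique forces the last color on all of $Y$ and leaves $k-1$ choices for every other vertex.
\end{proof}

\section{Closing Remarks}\label{sec:closing}

Engbers, Erey, Fox, and He go on to compare lower-order terms, and in several ranges of $k$ and $\ell$ they identify the exact maximizer for large $n$. We have not revisited those comparisons. The structure from which they start, a set $Y$ with $n-O(1)$ common neighbors whose contraction has $2$-core $K_k$, is supplied by the proof of Theorem~\ref{thm:degree}.

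In view of \cite{SWZ}, it is natural to ask whether the present argument can be adapted to the following extension of Theorem~\ref{thm:two}; see \cite{Ya} for related results.

\begin{conjecture}[\cite{BE}]
For integers $x\ge k\ge4$, the graph $G_{n,k}$ uniquely maximizes $P_G(x)$ among $2$-connected $k$-chromatic graphs of order $n$.
\end{conjecture}

The identification of neighborhoods works with any number of colors. The obstacle, already noted in \cite{FHM}, is that an $x$-coloring with $x>k$ need not contain a vertex that sees all the other colors. Such vertices are the source of the factor $k!$ in Lemma~\ref{lem:entropy}.

\end{document}
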